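\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}

\begin{document}

\title[The H\"older Threshold for Prescribed Defects]{The H\"older Threshold for Prescribed Defects\\ in the Chain Rule for the Divergence}
\author{Claude}
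\date{Autonomous unpublished manuscript}

\begin{abstract}
Crippa, Gusev, Spirito and Wiedemann showed that the defect in the chain rule for the divergence can be prescribed, using a bounded divergence-free field $v$ and a bounded density $\rho$. We determine how regular such a pair can be in dimension $d\ge3$. For any smooth non-affine renormalization function, the defect can be prescribed with $v\in C^\alpha$ and $\rho\in C^\gamma$ if and only if $\alpha+3\gamma<1$. The threshold is therefore not the Obukhov--Corrsin line $\alpha+2\gamma=1$. For $m$ simultaneous defects the condition becomes $\alpha+(m+2)\gamma<1$. We also characterize the defects of bounded continuous pairs.
\end{abstract}

\maketitle

\section{Introduction}

If a smooth vector field $v$ and a smooth function $\rho$ satisfy $\Div v=\Div(\rho v)=0$, then the chain rule gives $\Div(\beta(\rho)v)=0$ for every smooth $\beta$. For rough $v$ and $\rho$ this distribution, the \textbf{renormalization defect}, may be nonzero. The subject of this paper is the following question.

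\medskip
\noindent\emph{Given an open set $\Omega\subset\R^d$, a function $\beta$ on an open interval $I$, and a distribution $f$, how regular can $v$ and $\rho$ be if they solve}
\begin{gather}
\Div v=\Div(\rho v)=0\ \text{ in }\Omega,\qquad v\cdot\mathbf n=0\ \text{ on }\partial\Omega,\label{continuity}\\
\Div(\beta(\rho)v)=f\ \text{ in }\Omega\,?\label{defect}
\end{gather}
The boundary condition means that the extension of $v$ by zero is divergence-free in $\R^d$.

For bounded $\rho$ the defect vanishes if $v$ is Sobolev or $BV$ \cite{DL,A}. See \cite{ADM,BB} for fields with nonzero divergence and \cite{H} for unbounded densities. In the plane it vanishes for all bounded, compactly supported fields \cite{BG,GK}. In higher dimensions, Crippa, Gusev, Spirito and Wiedemann \cite{CGSW} solved \eqref{continuity}--\eqref{defect} with $v,\rho\in L^\infty$, assuming that $\Omega$ is Lipschitz, $\beta$ is strongly convex, and $f=\Div w$ with $w$ bounded and continuous. Buck and Modena \cite{BM} prescribed defects on the torus with $v\in W^{1,\tilde p}$ and $\rho\in L^p$, for $1/p+1/\tilde p>1+1/(d-1)$ and certain $\beta$ of linear growth. Neither construction gives continuity of $v$ or of $\rho$.

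For $v\in C^\alpha$ and $\rho\in C^\gamma$, the commutator estimate of \cite{CET} shows that $f=0$ if $\alpha+2\gamma>1$; see \cite{DEIJ}, and \cite{DDII} for the regularity of the defect below this line. This is the threshold of the Obukhov--Corrsin theory. Time-dependent examples with nonzero dissipation approach it in various norms \cite{CCS,EL}. For $\alpha<1/3$ this was recently achieved with H\"older bounds uniform in time \cite{BSW}, building on \cite{AV}. In these examples the defect is not prescribed. One might expect that it can be prescribed whenever $\alpha+2\gamma<1$. We show that this is false, and we find the correct range.

We write $C^s_0(\Omega)$ for the space of bounded, uniformly $s$-H\"older maps on $\R^d$ which vanish outside $\Omega$. Throughout, $d\ge3$ and $\Omega\subset\R^d$ is an arbitrary nonempty open set.

\begin{theorem}\label{main}
Let $\beta\in C^\infty(I)$ be non-affine and let $\alpha,\gamma\in(0,1)$.
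\begin{itemize}
\item[a)] Suppose $\alpha+3\gamma<1$ and $f=\Div w$ with $w\in C_0^{\alpha+2\gamma}(\Omega)$. Then \eqref{continuity}--\eqref{defect} has a solution $v\in C^\alpha_0(\Omega)$, $\rho\in C^\gamma(\R^d)$, where $\rho$ takes values in a compact subset of $I$.
\item[b)] Suppose $\alpha+3\gamma\ge1$, and let $v\in C^\alpha_{loc}(\Omega;\R^d)$ and $\rho\in C^\gamma_{loc}(\Omega;I)$ satisfy $\Div v=\Div(\rho v)=0$. Then neither $\Div(\beta(\rho)v)$ nor its negative is bounded below by a positive constant on any ball. In particular, a continuous defect vanishes identically.
\item[c)] If $\Omega\neq\R^d$, the exponent $\alpha+2\gamma$ in a) cannot be lowered.
\end{itemize}
\end{theorem}

\begin{remark}
On a bounded Lipschitz domain, a bounded function with mean zero is the divergence of a field in $W_0^{1,p}$ for every $p<\infty$, by Bogovskii's theorem. Thus \emph{every} $f\in C(\bar\Omega)$ with mean zero is a defect if $\alpha+3\gamma<1$, and \emph{only} $f=0$ is one if $\alpha+3\gamma\ge1$. Part a) also covers defects which are not measures. We do not characterize the discontinuous defects that can occur in case b).
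\end{remark}

The hypothesis on $f$ made in \cite{CGSW} turns out to describe exactly the defects of continuous pairs.

\begin{theorem}\label{cont}
Let $\beta\in C^\infty(I)$ be non-affine. Problem \eqref{continuity}--\eqref{defect} has a solution which is bounded and continuous in $\Omega$, with $\rho$ valued in a compact subset of $I$, if and only if $f=\Div w$ for a bounded continuous field $w$ on $\Omega$.
\end{theorem}

Necessity is clear, with $w=\beta(\rho)v$. For merely bounded solutions we show in Section~\ref{bounded} that $\beta$ may be any non-affine function, but that the continuity of $w$ cannot be dropped.

The factor $3$ is best understood by prescribing several defects at once.

\begin{theorem}\label{several}
Let $m\ge1$ and $\alpha,\gamma\in(0,1)$. Let $\beta_1,\dots,\beta_m\in C^\infty(I)$ be such that the Wronskian of $\beta_1'',\dots,\beta_m''$ has no zeros, for instance $\beta_j(k)=k^{j+1}$.
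\begin{itemize}
\item[a)] If $\alpha+(m+2)\gamma<1$ and $w_1,\dots,w_m\in C_0^{\alpha+(m+1)\gamma}(\Omega)$, then \eqref{continuity} has a solution $v\in C_0^\alpha(\Omega)$, $\rho\in C^\gamma(\R^d)$, with $\rho$ valued in a compact subset of $I$, such that $\Div(\beta_j(\rho)v)=\Div w_j$ in $\Omega$ for all $j$.
\item[b)] If $\alpha+(m+2)\gamma\ge1$, if $v,\rho$ are as in Theorem~\ref{main}~b), and if all the defects $\Div(\beta_j(\rho)v)$ are continuous, then they all vanish.
\end{itemize}
\end{theorem}

A few words about the proofs. In the rigid range, the given defects determine the defect of every function of $\rho$, and the resulting equation for $e^{\mu\rho}$ contradicts the boundedness of $\rho$ as $\mu\to\infty$. In the flexible range we use convex integration in thin flow boxes of $v$ and alternate two operations. The first adds oscillations with almost Gaussian moments to $\rho$. Taken alone, it corresponds to the endpoint $(\alpha,\gamma)=(0,\frac13)$. The second pushes the whole configuration forward by a volume-preserving map which compresses the error at very little cost in the Lipschitz norm of $v$. It corresponds to the endpoint $(1,0)$.

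Several ingredients are borrowed. As in \cite{CGSW,BM}, the equations are treated as one system. Cancelling a flux error by correlated oscillations of $\rho$ and $v$ is the mechanism of \cite{MS}. Transported phases and the concentration of errors in short time intervals are familiar from \cite{I1,CL}. Our frames play the role of the Galilean invariant splitting of the energy flux in \cite{I2,DK}. Alternating shears are a standard mixing device, see \cite{DEIJ,EL}.

\section{Preliminaries}

Put $n=m+1$ and $B(k)=(k,\beta_1(k),\dots,\beta_m(k))$. Fix $k_0\in I$ such that $B'(k_0),\dots,B^{(n)}(k_0)$ are linearly independent. For Theorems~\ref{main} and~\ref{cont} we have $n=2$, and this means $\beta''(k_0)\ne0$.

\subsection{Gevrey bounds}
To avoid a loss of derivatives we work in a Gevrey class. A smooth map $g$ on an open set is \textbf{$L$-tame} if
\[
|D^jg|\le L^{j+1}(j!)^2\qquad\text{for all }j\ge0 .
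\]
It is \textbf{tame} if this holds with a controlled constant, and \textbf{tame at frequency $\lambda$} if $g(\cdot/\lambda)$ is tame. A constant is controlled if it depends only on $d,B,k_0,\alpha,\gamma$, on the constant $L$ in the hypotheses at hand, and on the integer $N$ where one is present. The same convention applies to $C$, $c$ and $\sim$.

Tame cutoff functions exist. Tameness is preserved by sums, products, derivatives, and integration over bounded intervals. We also use the following classical facts \cite{K1,K2,RS}. Their proofs by majorants give constants that depend only on those of the data.
\begin{itemize}
\item If $g$ and $DT$ are tame, then so is $g\circ T$.
\item If $T$ is a diffeomorphism, $DT$ is tame and $|(DT)^{-1}|\le C$, then $D(T^{-1})$ is tame.
\item If $\Phi_t$ is the flow of a tame time-dependent field, then $\Phi_t(x)-x$ is tame in $(t,x)$ wherever it is defined and $|t|<1$.
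\end{itemize}

\subsection{Flow boxes}
Let $h(x)=\min\{1,\dist(x,\R^d\setminus\Omega)\}$. A \textbf{gauge} is a $1$-Lipschitz function $\tau$ on $\Omega$ with $0<\tau\le h/2$. Points of $Q=(-1,1)^d=(-1,1)\times Q'$ are written $(t,y)$. The coordinate fields are $\partial_t,e_1,\dots,e_{d-1}$.

\begin{definition}
Let $v$ be smooth, divergence-free and nowhere zero in $\Omega$, let $\tau$ be a gauge and let $u\in(0,1]$. A \textbf{box} of scale $(\tau,u)$ and constant $L$ is a diffeomorphism $X$ from $Q$ onto an open subset of $\Omega$, with constant Jacobian, such that for some numbers $c_X,\tau_X>0$
\[
v\circ X=c_X\partial_tX,\qquad L^{-1}\le\tau_X/\tau\le L\ \text{ on }X(Q),
\]
and such that the matrix $A_X=\tau_X^{-1}(\partial_tX,\,u^{-1}\partial_yX)$ and its inverse are $L$-tame. An \textbf{atlas} is a family of such boxes $(X_z)_{z\in\Omega}$ with $X_z(0)=z$.
\end{definition}

A box thus has length about $\tau$ and width about $u\tau$. For a vector field $Y$ set $X^\#Y=c_X^{-1}(DX)^{-1}\,Y\circ X$, and let $X_\#$ be the inverse operation. On matrix fields these operations, like $\Div$, act row by row. We have $X^\#v=\partial_t$ and $\Div X^\#Y=c_X^{-1}(\Div Y)\circ X$. Moreover $Dv\circ X=c_X(\partial_tA_X)A_X^{-1}$, and
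\begin{equation}\label{boxbounds}
c_X\sim\frac{|v|}\tau,\qquad |Dv|\le C\frac{|v|}{\tau},\qquad c\frac{|Y|}{|v|}\le|X^\#Y|\le C\frac{|Y|}{u|v|}.
\end{equation}

Let $X,\tilde X$ be boxes of the same scale whose images meet. Since both straighten $v$, the transition map $T=\tilde X^{-1}\circ X$ is locally of the form
\begin{equation}\label{transition}
T(t,y)=\big(c_{\tilde X}c_X^{-1}\,t+T_0(y),\,T_1(y)\big),\qquad\text{and } u^{-1}DT_0,\ DT_1\text{ are tame}.
\end{equation}
For the bounds, note that $(s,y)\mapsto(u\tau_X)^{-1}X(us,y)$ has differential $A_X(us,y)$, and compose this map with the inverse of $(s,y)\mapsto(u\tau_X)^{-1}\tilde X(us,y)$. Hence tameness of $g\circ X$ or of $X^\#Y$, at any frequency $\lambda\ge1$, does not depend on the box in which it is checked. We call a function $g$ on $\Omega$ tame if all $g\circ X$ are tame. Continuation along segments also gives the \emph{engulfing property}: if $X(x)=\tilde X(\tilde x)$, $x'\in Q$ and $C|x'-x|<\dist(\tilde x,\partial Q)$, then $T(x')$ is defined and $|T(x')-\tilde x|\le C|x'-x|$.

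We shall solve divergence equations in a box by the usual successive integration in each coordinate. If $g$ is continuous, supported in $X(\frac12\bar Q)$ and of integral zero, this gives a continuous $Y$ supported in the same set, linear in $g$, with
\begin{equation}\label{antidiv}
\Div Y=g,\qquad |X^\#Y|\le Cc_X^{-1}\sup|g|,\qquad X^\#Y\text{ tame if }c_X^{-1}g\circ X\text{ is tame}.
\end{equation}

\begin{lemma}\label{cover}
Suppose $v$ has an atlas of scale $(\tau,u)$ and constant $L$, and $u\le c$. There are countably many boxes $X_i$ of this scale, with controlled constant, and intervals $J_i\subset(-\frac14,\frac14)$ of a fixed controlled length, such that:
\begin{itemize}
\item[i)] the sets $X_i(\frac18Q)$ cover $\Omega$, and each $X_i(Q)$ meets at most $C$ others;
\item[ii)] each box is listed $d-1$ times, with labels $p(i)=1,\dots,d-1$;
\item[iii)] the \textbf{slabs} $P_i=X_i(J_i\times Q')$ are pairwise disjoint.
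\end{itemize}
\end{lemma}
\begin{proof}
For a small controlled $r$, take a maximal set of points $z$ for which the sets $X_z(rQ)$ are disjoint. By engulfing, the sets $X_z(C_1rQ)$ cover $\Omega$ for some $C_1$ independent of $r$. List each of the boxes $X_z(8C_1r\,\cdot)$ exactly $d-1$ times. If $r$ is small and two of them meet, with centres $z$ and $z'$, then the second lies in $X_z(Q)$. Since intersecting boxes have comparable volumes, i) follows.

Choose the $J_i$ one after another, all of length $l$. By \eqref{transition}, an earlier slab which meets $X_i(Q)$ occupies there a range of $t$ of length at most $C(l+u)$. There are at most $C$ such slabs, so there is room for $J_i$ if $l$ and $u$ are small.
\end{proof}

Let $J_i'$ be the middle third of $J_i$, and let $P_i'=X_i(J_i'\times\frac12Q')$. We fix a tame partition of unity $\chi_i\ge0$ with $\chi_i$ compactly supported in $X_i(\frac14Q)$.

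\begin{lemma}\label{newboxes}
Let $\lambda\ge1$ and $0<\kappa\le1$. Let $V_i$ be divergence-free fields without $t$-component, compactly supported in $J_i'\times\frac12Q'$ and tame at frequency $\lambda$. Then $v'=v+\sum_iX_{i\#}V_i$ satisfies $|v'-v|\le Cu|v|$ and has an atlas of scale $(\tau/\lambda,\kappa u)$ with controlled constant. Its boxes are $X'=X\circ S$, where
\[
S(t,y)=\big(t_0+ct/\lambda,\ \Phi_{t_0+ct/\lambda}(y_0+c\kappa y/\lambda)\big).
\]
Here either $(X,V)=(X_i,V_i)$ and $X'(Q)\subset P_i$, or $X$ is in the old atlas, $V=0$ and $X'(Q)$ meets no $P_i'$. The map $\Phi$ is the flow of $V$ starting at time $t_0$. Moreover $\lambda DS$ is tame, $c_{X'}\ge c_X$, and if $X^\#Y=(Y_0,Y')$ then
\begin{equation}\label{newpull}
X'^\#Y=\big(Y_0\circ S,\ \kappa^{-1}K^{-1}(Y'-Y_0V)\circ S\big)
\end{equation}
for a matrix field $K$ such that $K$ and $K^{-1}$ are tame.
\end{lemma}
\begin{proof}
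Let $J_i''$ be the interval concentric with $J_i$ of two thirds its length. If $z=X_i(t_0,y_0)$ with $(t_0,y_0)\in J_i''\times\frac34Q'$, take $X=X_i$. For all other $z$ take $X=X_z$ and $(t_0,y_0)=0$. For small $c$ the stated alternative holds, in the second case by engulfing.

In the variables $\lambda(t-t_0,y-y_0)$ the field $V$ is tame, and so is its flow. Therefore $\lambda DS$ and $K(t,y)=D\Phi_{t_0+ct/\lambda}(y_0+c\kappa y/\lambda)$ are tame. Also $\det K=1$. With $\tau_{X'}=c\tau_X/\lambda$ and $c_{X'}=\lambda c_X/c$ we find
\[
DS=\frac c\lambda\begin{pmatrix}1&0\\V\circ S&\kappa K\end{pmatrix},\qquad
A_{X'}=(A_X\circ S)\begin{pmatrix}1&0\\uV\circ S&K\end{pmatrix},
\]
and all assertions follow.
\end{proof}

\subsection{Frames along the curve $B$}
Fix a tame function $\varrho$, compactly supported in $(-1,1)$, whose moments of orders $0,\dots,n$ are those of the standard Gaussian. It need not be nonnegative. For small $a>0$ put
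\[
B_a(k)=\int B(k+as)\varrho(s)\,ds,\qquad
\cM(k,a)=\Big(aB_a'(k),\ \dots,\ \frac{a^n}{n!}B_a^{(n)}(k)\Big)\in\R^{n\times n}.
\]

\begin{lemma}\label{frames}
Let $L\ge1$. If $a$ and $|k-k_0|$ are small enough, then for $0<\nu\le1$
\[
|\cM(k,a)|\le Ca,\qquad|\cM(k,a)^{-1}|\le Ca^{-n},\qquad|\cM(k,\nu a)^{-1}\cM(k,a)|\le C\nu^{-n}.
\]
Furthermore, the following functions of $(s,\sigma)$ are tame on $\{|s|<L,\ |\log\sigma|<L\}$:
\[
\cM(k,a)^{-1}\big(B_{\sigma a}(k+as)-B(k)\big),\qquad\big(\cM(k,a)^{-1}\cM(k+as,\sigma a)\big)^{\pm1}.
\]
\end{lemma}
\begin{proof}
Define $\cM^0$ like $\cM$, with $B$ in place of $B_a$. The three inequalities clearly hold for $\cM^0$. By Taylor's formula, $\cM^0(k,a)^{-1}(B(k+as)-B(k))=(s,\dots,s^n)+O(a)$ for bounded $s$. We insert this in
\begin{equation}\label{conv}
B_{\sigma a}(k+as)=\int B(k+as')\,\varrho\Big(\frac{s'-s}\sigma\Big)\frac{ds'}\sigma .
\end{equation}
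Up to $a$ times a tame function, the $l$-th component of $\cM^0(k,a)^{-1}(B_{\sigma a}(k+as)-B(k))$ is then a fixed polynomial in $(s,\sigma)$, monic of degree $l$ in $s$. Differentiating in $s$, we see that up to an error of the same kind $\cM^0(k,a)^{-1}\cM(k+as,\sigma a)$ is a fixed triangular polynomial matrix with diagonal $\sigma,\dots,\sigma^n$. In particular $(\cM^0)^{-1}\cM$ and its inverse are bounded, and the lemma follows.
\end{proof}

\section{Proof of the Existence Statements}\label{proof}

In this section we prove Theorem~\ref{several}~a), Theorem~\ref{main}~a) and Theorem~\ref{cont}. The proofs of the lemmas are given in Sections~\ref{secosc}--\ref{secaux}.

\medskip
\textbf{Step 1: Subsolutions.} Let $w$ now denote the $n\times d$ matrix field with rows $0,w_1,\dots,w_m$. We have to solve $\Div v=0$ and $\Div(B(\rho)\otimes v)=\Div w$.

\begin{definition}\label{sub}
A \textbf{subsolution} with parameters $(\tau,u,\eps,\delta)$ and constant $L$ consists of a field $v$ with an atlas of scale $(\tau,u)$ and constant $L$, smooth functions $\rho$ and $a>0$, a smooth $n\times d$ matrix field $W$ and a continuous one $Z$, such that
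\[
G:=\Div\big(B_a(\rho)\otimes v+W\big)=\Div(w-Z)\quad\text{in }\Omega
\]
and the following holds for each box $X$ of the atlas. With $k_X=\rho(X(0))$, $a_X=a(X(0))$ and $\cM_X=\cM(k_X,a_X)$, the maps
\[
\frac{\rho\circ X-k_X}{a_X},\qquad\log\frac{a\circ X}{a_X},\qquad\frac{\cM_X^{-1}X^\#W}{\eps},\qquad\frac{G\circ X}{\delta c_Xa_X^n}
\]
are $L$-tame, and $|X^\#Z|\le L\delta a_X^n$.
\end{definition}

By \eqref{transition} and Lemma~\ref{frames}, the same bounds hold with controlled constants in the boxes $X_i$, and $|\cM_X^{-1}\cM_{\tilde X}|\le C$ for intersecting boxes. We say that an $\R^n$-valued function $g$, or a matrix field $Y$, has \textbf{size $\eps$} if $\eps^{-1}\cM_X^{-1}g\circ X$, respectively $\eps^{-1}\cM_X^{-1}X^\#Y$, is tame in every box.

In Lemmas~\ref{osc}--\ref{reset} we are given a subsolution with parameters $(\tau,u,\eps,\delta)$ and constant $L$. We assume that $u$, $\sup a$ and $\sup|\rho-k_0|$ lie below a controlled threshold. Each lemma produces a new subsolution, marked by primes, whose constant is again controlled.

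\medskip
\textbf{Step 2: The two perturbations.} The first one reduces the amplitude $a$.

\begin{lemma}\label{osc}
Let $\eps\le c$, $0<\nu\le\frac12$, $\lambda\ge1$ and $\sup a\le1/\lambda$. There is a subsolution with parameters
\[
(\nu\tau/\lambda,\ u,\ \nu^{-n}/\lambda,\ \nu^{-n}\delta)
\]
such that $a'=\nu a$, $|\rho'-\rho|\le Ca$ and $|v'-v|\le Cu|v|$.
\end{lemma}

The second one reduces $u$ by a large power of $M$, and loses only one power of $M$ in $\tau$ and $\eps$.

\begin{lemma}\label{compress}
Let $N\ge1$ be an integer and $M\ge C$. There is a subsolution with parameters
\[
(\tau/M,\ M^{-N}u,\ M\eps,\ M^N\delta)
\]
such that $|\rho'-\rho|\le Ca$, $|v'-v|\le Cu|v|$ and $a'=a\circ\Psi^{-1}$, where $\Psi$ is a diffeomorphism of $\Omega$ with $|\Psi^{-1}(x)-x|\le Cu\tau(x)$.
\end{lemma}

In both lemmas, $v'-v$ is a sum of divergence-free fields with disjoint compact supports in $\Omega$.

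\medskip
\textbf{Step 3: Restoring the inductive bounds.} The next two lemmas leave $v$, $\rho$ and $a$ unchanged.

\begin{lemma}\label{source}
Let $\delta,\delta'\le\eps$, and suppose that
\begin{equation}\label{oscw}
|w(x)-w(z)|\le\delta'u\,a(z)^n|v(z)|\qquad\text{whenever }z\in\Omega,\ |x-z|\le u\tau(z).
\end{equation}
Then there is a subsolution with parameters $(\tau,u,\eps,\delta')$.
\end{lemma}

\begin{lemma}\label{reset}
There is $L_0$, depending only on $d$ and $n$, with the following properties.
\begin{itemize}
\item[i)] For every $0<\sigma\le c$ there is a subsolution with parameters $(\sigma\tau,u,C\eps,C\delta)$ and constant $L_0$.
\item[ii)] If $\delta\le\eps$, then for every $\delta'>0$ there are a gauge $\tau'$ and a subsolution with parameters $(\tau',u,C\eps,\delta')$ and constant $L_0$.
\end{itemize}
\end{lemma}

\textbf{Step 4: The first subsolution.}

\begin{lemma}\label{start}
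Let $(\alpha_0,\gamma_0)$ be $(\alpha,\gamma)$ or $(0,0)$. Let $\eps_0,\delta_0>0$, and let $u_0,\bar a>0$ be small. Suppose $w$ is continuous in $\Omega$ and $|w|\le c\,\delta_0u_0\bar a^nh^{\alpha_0+n\gamma_0}$. Then there is a subsolution with parameters $(\tau_0,u_0,\eps_0,\delta_0)$ and constant $L_0$ such that $\tau_0$ is a constant multiple of $h$,
\[
\rho_0=k_0,\qquad a_0\sim\bar ah^{\gamma_0},\qquad|v_0|\sim h^{\alpha_0},
\]
and the extension of $v_0$ by zero is divergence-free.
\end{lemma}

\textbf{Step 5: Conclusion.} Assume $\alpha+(n+1)\gamma<1$ and $w\in C_0^{s}(\Omega)$, where $s=\alpha+n\gamma$. Fix $N$ such that
\[
\omega:=1-\alpha-(n+1)\gamma-2\alpha/N>0 .
\]
Let $\eps_0\le1$ be admissible in Lemma~\ref{osc} for $L=L_0$. Starting from the constant $L_0$, we shall apply Lemmas~\ref{osc}, \ref{compress}, \ref{source} and~\ref{reset}~i) in this order. The constants $c_*$ and $C_*\ge1$ of the last application are independent of $\nu,\lambda,M$. For a small $\vartheta>0$ set
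\[
\nu=\vartheta^\gamma,\quad M=\vartheta^{-\alpha/N},\quad\lambda=\frac{C_*M}{\eps_0\nu^{n}},\quad
\delta_0=\frac{\eps_0\nu^n}{C_*M^{N}},\quad\sigma=\frac{C_*}{\eps_0}\vartheta^\omega .
\]
We fix $\vartheta$ so small that $\nu\le\frac12$, $M$ is admissible and at least $2$, and $\sigma\le c_*$. Next we fix $u_0$ and $\bar a$ small in terms of all these numbers. Since the problem is linear in $(v,w)$, we may finally assume that $\|w\|_{C^s}$ is as small as we wish. As $|w|\le\|w\|_{C^s}h^s$, Lemma~\ref{start} applies with $(\alpha_0,\gamma_0)=(\alpha,\gamma)$.

We construct subsolutions $(v_q,\rho_q,a_q,W_q,Z_q)$ with constant $L_0$ and parameters
\[
(\tau_q,u_q,\eps_0,\delta_0),\qquad\tau_q=\vartheta^{(1-\alpha)q}\tau_0,\qquad u_q=\vartheta^{\alpha q}u_0 .
\]
Given the $q$-th one, Lemmas~\ref{osc} and~\ref{compress} lead to the parameters
\[
\big(\nu\tau_q/(\lambda M),\ u_{q+1},\ \eps_0/C_*,\ \eps_0/C_*\big),
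\]
and give
\begin{equation}\label{increments}
|v_{q+1}-v_q|\le Cu_q|v_q|,\qquad|\rho_{q+1}-\rho_q|\le Ca_q,\qquad a_{q+1}=\nu a_q\circ\Psi_q^{-1}.
\end{equation}
We have $|h\circ\Psi_q^{-1}-h|\le Cu_qh$, and $\sum_qu_q\le2u_0$ is small. Hence
\begin{equation}\label{weights}
|v_j|\sim h^\alpha,\qquad a_j\sim\bar a(\vartheta^jh)^\gamma,\qquad|\rho_j-k_0|\le C\bar ah^\gamma
\end{equation}
for $j\le q+1$, uniformly in $q$. In particular the smallness assumptions of the lemmas persist. With $\delta'=\delta_0/C_*$, the left side of \eqref{oscw} is at most $\|w\|_{C^s}(\vartheta^qh(z))^s$. By \eqref{weights}, the right side is at least $(\vartheta^qh(z))^s$ times a positive number independent of $q$ and $w$. So Lemma~\ref{source} applies. Since $\sigma\nu/(\lambda M)=\vartheta^{1-\alpha}$, Lemma~\ref{reset}~i) completes the inductive step.

From now on constants may depend on everything except $q$ and the point. By \eqref{increments} and \eqref{weights}, $(v_q,\rho_q)$ converges uniformly to a pair $(v,\rho)$. By \eqref{boxbounds} and Lemma~\ref{frames}, $|W_q|+|Z_q|\le Ca_q|v_q|\to0$ uniformly. Therefore $\Div(B(\rho)\otimes v)=\Div w$ in $\Omega$. By dominated convergence, the extension of each $v_q$ by zero is divergence-free, and so is that of $v$.

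It remains to check the regularity. Using \eqref{boxbounds} and $|\nabla\rho_q|\le Ca_q/(u_q\tau_q)$, we obtain
\begin{align*}
|v-v_q|&\le C(\vartheta^qh)^\alpha,&|Dv_q|&\le C(\vartheta^qh)^{\alpha-1},\\
|\rho-\rho_q|&\le C(\vartheta^qh)^\gamma,&|\nabla\rho_q|&\le C(\vartheta^qh)^{\gamma-1}.
\end{align*}
If $0<|x-z|\le h(z)/2$, choose $q$ with $\vartheta^{q+1}h(z)<|x-z|\le\vartheta^qh(z)$. This gives $|v(x)-v(z)|\le C|x-z|^\alpha$ and $|\rho(x)-\rho(z)|\le C|x-z|^\gamma$. Extend $v$ by $0$ and $\rho$ by $k_0$. For all other pairs of points the same bounds follow from $|v|\le Ch^\alpha$ and $|\rho-k_0|\le Ch^\gamma$. This proves Theorems~\ref{several}~a) and~\ref{main}~a).

For Theorem~\ref{cont}, take any admissible $\alpha,\gamma$, scale $w$ so that $\sup|w|$ is small, and start from Lemma~\ref{start} with $(\alpha_0,\gamma_0)=(0,0)$. In each step, replace Lemmas~\ref{source} and~\ref{reset}~i) by Lemma~\ref{reset}~ii) with $\delta'=\delta_0$, taking for $C_*$ the constant of that lemma. We lose control of $\tau_q$, but \eqref{increments} holds, $|v_q|\sim1$ and $a_q\sim\nu^q\bar a$. So the sequence converges uniformly to a bounded continuous solution.\qed

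\section{Oscillations of the Density}\label{secosc}

This section is devoted to Lemma~\ref{osc}. We write $Y\equiv\tilde Y$ if $\Div(Y-\tilde Y)=0$. We first move the part of $W$ transversal to $v$ into the slabs.

\begin{lemma}\label{localize}
Let $\eta^1,\dots,\eta^{d-1}$ be a basis of $\R^{d-1}$ which is bounded by $C$, together with its dual basis. Then
\[
W\equiv E\otimes v+\sum_iX_{i\#}\big(\phi_i(t)\,r_i(y)\otimes\eta^{p(i)}\big),
\]
where $E$ has size $\eps$, $\phi_i\in C_c^\infty(J_i')$ is tame with integral one, $r_i\in C_c^\infty(\frac14Q';\R^n)$, and $\eps^{-1}\cM_{X_i}^{-1}r_i$ is tame.
\end{lemma}
\begin{proof}
Expand each $X_i^\#(\chi_iW)$ in the basis $\partial_t,\eta^1,\dots,\eta^{d-1}$. The $\partial_t$-component contributes to $E$. We assign the $\eta^p$-component to the copy of the box with label $p$. In box $i$ this leaves a term $W_i\otimes\eta$ with $\eta=\eta^{p(i)}$. Put $r_i=\int W_i\,dt$ and $g=\int_{-1}^t(W_i-\phi_ir_i)\,dt'$. Then $g$ is compactly supported in $\frac14Q$, and
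\[
W_i\otimes\eta-\phi_ir_i\otimes\eta=\partial_tg\otimes\eta\equiv\partial_\eta g\otimes\partial_t .
\]
The last term contributes to $E$.
\end{proof}

Let $H=(H_1,\dots,H_n)$, where $H_j(\theta)=e^{-\partial_\theta^2/2}\theta^j$ are the Hermite polynomials. We regard functions of angles as random variables, and write $\langle\cdot\rangle$ for the average over all angles. The vector $\langle H(\theta)\rangle$ determines the first $n$ moments of $\theta$, and vanishes exactly when they are Gaussian. Hence there is a polynomial bijection $\mathcal C$ of $\R^n$, with $\mathcal C(0)=0$, such that the $j$-th cumulant of $\theta$ equals $\delta_{j2}+\mathcal C_j(\langle H(\theta)\rangle)$ for $j\le n$.

\begin{lemma}\label{profile}
There are trigonometric polynomials $\Theta(\xi;b)\in\R$ and $U(\xi;b)\in\R^n$ of fixed degree in $\xi$, with coefficients analytic in $b$ near $0\in\R^n$, such that the $j$-th cumulant of $\Theta(\cdot\,;b)$ is $\delta_{j2}+b_j$ for $j\le n$, and
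\[
\langle U\rangle=0,\qquad\langle H(\Theta)\otimes U\rangle=\mathrm{Id}.
\]
\end{lemma}
\begin{proof}
Gauss--Hermite quadrature provides a step function $\Theta_*$ with $n$ distinct values and Gaussian moments up to order $n$. Consider the polynomial map which sends $x\in\R^n$ to the first $n$ moments of $\Theta_*+\sum_lx_l\Theta_*^{l-1}$. Its differential at $0$ is the invertible matrix $(j\langle\Theta_*^{j+l-2}\rangle)_{j,l}$. Replacing $\Theta_*$ by a Fej\'er mean of high order changes the coefficients of this map arbitrarily little. The new map thus still attains the Gaussian moments at a regular point, and the inverse function theorem gives $\Theta$. As $\Theta$ is continuous and has positive variance, $1,H_1(\Theta),\dots,H_n(\Theta)$ are linearly independent. We take the components of $U$ from the dual basis in their span.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{osc}]
We may assume that $W$ has the form given by Lemma~\ref{localize} with $\eta^p=e_p$. Put $\varsigma=\sqrt{1-\nu^2}$ and $\cN=\cM(\rho,a)\diag(\varsigma,\dots,\varsigma^n)$. By Lemma~\ref{frames}, $\cM_X^{-1}\cN\circ X$ and its inverse are tame.

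\textbf{Step 1: The density.} Let $\psi_i\in[0,1]$ be a tame cutoff, compactly supported in $P_i$ and equal to $1$ on $P_i'$. The functions $\tilde\zeta_i=\psi_i+(1-\sum_j\psi_j)\chi_i$ form a partition of unity. Thus $\zeta_i=\tilde\zeta_i/(\sum_j\tilde\zeta_j^2)^{1/2}$ is tame and nonnegative, $\sum_i\zeta_i^2=1$, and $\zeta_i=1$ on $P_i'$. For $\eps\le c$ the tame function $b$ with components
\[
b_j=\mathcal C_j(\cN^{-1}E)\Big/\sum_i\zeta_i^j
\]
takes values in a small ball on which Lemma~\ref{profile} applies. Set $\theta=\sum_i\zeta_i\Theta(\xi_i;b)$. Cumulants of independent variables add, so for independent angles $\xi_i$ the $j$-th cumulant of $\theta$ is $(\delta_{j2}+b_j)\sum_i\zeta_i^j=\delta_{j2}+\mathcal C_j(\cN^{-1}E)$. This means that
\begin{equation}\label{meanH}
\cN\langle H(\theta)\rangle=E .
\end{equation}

Colour the indices by integers $1\le\mathrm{col}(i)\le C$ so that intersecting boxes have different colours. Since $d\ge3$, we can choose $p'(i)\in\{1,\dots,d-1\}$ different from $p(i)$. We now substitute
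\[
\xi_i=\lambda R^{\mathrm{col}(i)}\,y_{p'(i)}\circ X_i^{-1},
\]
where $R$ is a large controlled constant. Then $v\cdot\nabla\xi_i=0$. Let $\Xi=\sum_il_i\xi_i$ be a nontrivial integer combination with $|l_i|\le C$. If $R$ is large, the term of highest colour dominates the gradient. So on the intersection of the boxes involved,
\begin{equation}\label{nonres}
|\nabla\Xi|\ge c\lambda\quad\text{in box coordinates}.
\end{equation}
We define $\rho'=\rho+\varsigma a\theta$ and $a'=\nu a$.

\textbf{Step 2: The field.} In box $i$ write $p,p'$ for $p(i),p'(i)$, and $\nabla^\perp g=\partial_{p'}g\,e_p-\partial_pg\,e_{p'}$. Let $\tilde U$ be the primitive of $U$ in $\xi$ with mean zero, and put
\[
f_i=\cN^{-1}\phi_ir_i,\qquad g_i=(\lambda R^{\mathrm{col}(i)})^{-1}f_i\cdot\tilde U(\xi_i;b),\qquad V_i=\nabla^\perp g_i .
\]
Both $\lambda g_i$ and $\lambda\big(V_i-(f_i\cdot U)e_p\big)$ are tame at frequency $\lambda$. We define $v'$ and its atlas by Lemma~\ref{newboxes}, with frequency $\lambda/\nu$ and $\kappa=1$.

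In an old box, $(\rho'\circ X-k_X)/a_X$ is tame at frequency $\lambda$. Its differential in a new box is therefore $\nu$ times a tame map. This gives the bound on $\rho'$ in Definition~\ref{sub}. The bound on $a'$ is clear.

\textbf{Step 3: The error.} Define $\mathcal R$ by
\[
B_{\nu a}(\rho')=B_a(\rho)+\cN H(\theta)+\mathcal R .
\]
For fixed $\rho,a,\theta$, the remainder $\mathcal R$ is linear in $B$. It vanishes if $B$ is a polynomial of degree at most $n$, since then $B_{\nu a}=e^{-\varsigma^2a^2\partial_k^2/2}B_a$. In a new box $X'$ we may thus compute $\mathcal R$ with $B$ replaced by its Taylor remainder at $k_{X'}$. This remainder is $O(a^{n+1})$ on the relevant range. Formula \eqref{conv}, used at the scales $a$ and $\nu a$, shows that $a_X^{-n-1}\mathcal R\circ X'$ is tame. Since $a\le1/\lambda$, Lemma~\ref{frames} shows that $\mathcal R\otimes v'$ has size $\nu^{-n}/\lambda$ with respect to the new boxes and frames.

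Call a matrix field $Y$ \emph{negligible} if $\lambda\cM_X^{-1}X^\#Y$ is tame at frequency $\lambda$ in the old boxes. Such a field also has size $\nu^{-n}/\lambda$ in the new sense, by \eqref{newpull} and the bound $|\cM_{X'}^{-1}\cM_X|\le C\nu^{-n}$ from Lemma~\ref{frames}. By \eqref{meanH},
\begin{align*}
&B_{\nu a}(\rho')\otimes v'-B_a(\rho)\otimes v-W-\mathcal R\otimes v'\\
&\quad=\cN\big(H(\theta)-\langle H(\theta)\rangle\big)\otimes v+\sum_iX_{i\#}\Big(B_a(\rho)\otimes V_i+\cN\big(H(\theta)\otimes V_i-f_i\otimes e_p\big)\Big).
\end{align*}
We claim that the right side is equivalent to a negligible field. First, $B_a(\rho)\otimes V_i\equiv-g_i\nabla^\perp(B_a(\rho))$, which is negligible by Lemma~\ref{frames}. Next, $\theta=\Theta(\xi_i;b)$ on $P_i'$. Up to a negligible field, the last term is therefore $\cN\big(H(\Theta)(f_i\cdot U)-f_i\big)\otimes e_p$. This has mean zero in $\xi_i$ by Lemma~\ref{profile}.

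Expand this term and the first one into Fourier modes in the angles. At most $C$ modes are present in any box $X_i$, and a mode involving $\xi_i$ is supported in $\supp\zeta_i$. In the coordinates of such a box, each row of a mode is of the form $ge^{\im\Xi}\mathbf e$. Here $\mathbf e$ is $\partial_t$ or $e_p$, we have $\mathbf e\cdot\nabla\Xi=0$, and $\Xi$ satisfies \eqref{nonres} near $\supp g$. After multiplying the mode by $\cM_{X_i}^{-1}$, the coefficients $g$ are tame. Put
\[
\mathcal A=-\im g\,\frac{\mathbf e\otimes\nabla\Xi-\nabla\Xi\otimes\mathbf e}{|\nabla\Xi|^2},\qquad\text{so that}\qquad
\Div(e^{\im\Xi}\mathcal A)=ge^{\im\Xi}\mathbf e+e^{\im\Xi}\Div\mathcal A .
\]
As $\mathcal A$ is antisymmetric and compactly supported, $ge^{\im\Xi}\mathbf e\equiv-e^{\im\Xi}\Div\mathcal A$. As $\lambda\mathcal A$ is tame, the claim follows on taking real parts.

We have found $W'$ of size $\nu^{-n}/\lambda$ for which $G'=G$. We keep $Z'=Z$. The bounds on $G'$ and $Z'$ follow from $c_{X'}\ge c_X$, $a_{X'}\sim\nu a_X$ and \eqref{newpull}.
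\end{proof}

\section{Compression of the Error}\label{seccomp}

Here we prove Lemma~\ref{compress}. Constants may depend on $N$, but not on $M$.

\medskip
\textbf{Step 1: Contracted directions.} Given $p\in\{1,\dots,d-1\}$, choose $p'\neq p$ in the same set and let $(p_0,p_1,p_2,\dots)=(p,p',p,\dots)$. Put
\[
\Lambda_j=\mathrm{Id}-Me_{p_{j-1}}\otimes e_{p_j},\qquad\eta_N=M^{-N}e_{p_N},\qquad\eta_{j-1}=\Lambda_j^{-1}\eta_j\quad(1\le j\le N).
\]
Since $\eta_{j-1}=\eta_j+M(\eta_j\cdot e_{p_j})e_{p_{j-1}}$, we have $\eta_j=M^{-j}(e_{p_j}+O(1/M))$. For $M\ge C$ the vectors $\eta^p:=\eta_0=e_p+O(1/M)$ are therefore admissible in Lemma~\ref{localize}, and we may assume that $W$ has the form given there. We work in the coordinates of one slab and drop the index $i$. There
\[
v=\partial_t,\qquad W=E\otimes\partial_t+\phi(t)r(y)\otimes\eta_0 .
\]

\textbf{Step 2: Shears.} Fix tame $1$-periodic functions $\zeta\ge0$ and $\Upsilon$ such that $\zeta(s)+\zeta(s+\frac12)=1$, $\supp\zeta\subset[-\frac13,\frac13]+\Z$, and $\Upsilon''=1$ near $\supp\zeta$. Fix a tame $\psi\in C_c^\infty(\frac12Q')$ equal to $1$ on $\frac38Q'$. For $\omega\in\{0,\frac12\}^N$ and $1\le j\le N$ put
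\[
V_j^\omega=\big(e_{p_j}\partial_{p_{j-1}}-e_{p_{j-1}}\partial_{p_j}\big)\Big[\frac{\psi(y)}{R^2M}\Upsilon(RMy_{p_j}+\omega_j)\Big].
\]
On $\frac38Q'$ this divergence-free field is the shear $-R^{-1}\Upsilon'(RMy_{p_j}+\omega_j)e_{p_{j-1}}$. We take $R=10N\max\{1,\sup|\Upsilon'|\}$. Then a point of $\frac14Q'$ stays in $\frac38Q'$ under $N$ successive such flows of duration at most one. Let $T_{j,s}^\omega$ be the flow of $V_j^\omega$, and write $T^\omega_j=T^\omega_{j,1}$.

Introduce $\xi=RMy_{p_j}+\omega_j$ as an additional unknown. Then $\dot y$ is a tame function of $(y,\xi)$, and so is $\dot\xi=R^{-1}\partial_{p_{j-1}}\psi(y)\Upsilon(\xi)$. Hence, for $|s|\le1$, $T_{j,s}^\omega(y)$ is a tame function of $(y,RMy_{p_j})$. In particular $M^{-1}DT_{j,s}^\omega$ is tame at frequency $M$. It follows that
\begin{equation}\label{freq}
g\text{ tame at frequency }\mu\ge1\quad\Longrightarrow\quad g\circ T_{j,s}^\omega\text{ tame at frequency }M\mu .
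\end{equation}

Define
\[
\xi_j^\omega(y)=RM\,e_{p_j}\cdot T^\omega_{j-1}\circ\dots\circ T^\omega_1(y)+\omega_j,\qquad\Pi_l^\omega=\prod_{j=1}^l\zeta(\xi_j^\omega),\qquad\Pi^\omega_0=1 .
\]
The function $\Pi^\omega_l$ depends only on $\omega_1,\dots,\omega_l$, and its sum over the two values of $\omega_l$ is $\Pi^\omega_{l-1}$. With the words $\omega$ ordered lexicographically, we deduce
\begin{equation}\label{lex}
\sum_\omega\Pi_N^\omega=1,\qquad\sum_{\omega'<\omega}\Pi_N^{\omega'}=\sum_{l:\ \omega_l=1/2}\big(\Pi^\omega_{l-1}-\Pi^\omega_l\big).
\end{equation}
At points of $\frac14Q'$ where $\Pi_l^\omega\neq0$, the chain rule gives
\begin{equation}\label{contract}
D(T_l^\omega\circ\dots\circ T_1^\omega)\,\eta_0=\Lambda_l\cdots\Lambda_1\eta_0=\eta_l .
\end{equation}
Consequently, on $\frac14Q'$,
\begin{equation}\label{slow}
\partial_{\eta_0}\Pi_l^\omega=RM\sum_{j\le l}(\eta_{j-1}\cdot e_{p_j})\,\zeta'(\xi_j^\omega)\prod_{k\le l,\ k\ne j}\zeta(\xi_k^\omega).
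\end{equation}
Thus this particular derivative costs only one power of $M$.

\medskip
\textbf{Step 3: The diffeomorphism.} Divide $J'$ into $2^N$ equal intervals $J_\omega$, arranged in lexicographic order. Let $\phi_\omega$ be a tame function of integral one supported in the middle third of $J_\omega$. By \eqref{lex}, the function
\[
g(t,y)=r(y)\int_{-1}^t\Big(\phi(t')-\sum_\omega\phi_\omega(t')\Pi_N^\omega(y)\Big)dt'
\]
is compactly supported in $J'\times\frac14Q'$. Adding the divergence-free field $\partial_{\eta_0}g\otimes\partial_t-\partial_tg\otimes\eta_0$, we replace $W$ by
\[
\tilde W=(E+\partial_{\eta_0}g)\otimes\partial_t+\sum_\omega\phi_\omega\Pi_N^\omega\,r\otimes\eta_0 .
\]

Define $V(t,y)$ as follows. In the first third of $J_\omega$, run $V_1^\omega,\dots,V_N^\omega$ one after another, each multiplied by a nonnegative tame bump in $t$ of integral one. In the middle third let $V=0$. In the last third, undo these flows in reverse order. Outside $J'$ let $V=0$. Then $V$ is tame at frequency $M$. Its flow $\Psi_t$, started at $t=-1$, is the identity outside $J'$ and at the endpoints of each $J_\omega$. On $\supp\phi_\omega$ it equals $T_N^\omega\circ\dots\circ T^\omega_1$.

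The maps $(t,y)\mapsto(t,\Psi_t(y))$ of all the slabs, extended by the identity, form a volume-preserving diffeomorphism $\Psi$ of $\Omega$. With $\Psi_*$ the push-forward of vector fields, we set
\[
v'=\Psi_*v,\qquad\rho'=\rho\circ\Psi^{-1},\qquad a'=a\circ\Psi^{-1},\qquad W'=\Psi_*\tilde W .
\]
Then $G'=G\circ\Psi^{-1}$. Since $\Psi$ preserves each slab and its coordinate $t$, we have $|\rho'-\rho|\le Ca$ and $|\Psi^{-1}(x)-x|\le Cu\tau(x)$. In a slab $v'=\partial_t+V$. Lemma~\ref{newboxes}, with $\lambda=M$ and $\kappa=M^{-N}$, therefore gives the bound on $v'-v$ and the new atlas.

\medskip
\textbf{Step 4: Estimates.} In a new box which meets no $P_i'$ we have $\Psi=\mathrm{id}$ and $W'=E\otimes v$, so the bounds on $\rho',a',W',G'$ are immediate. Consider a new box $X'=X\circ S$ inside a slab, and put
\[
\Sigma(t,y)=\Psi^{-1}\circ S(t,y)=\big(t_0+ct/M,\ \Psi_{t_0}^{-1}(y_0+cM^{-N-1}y)\big).
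\]
Let $J_\omega$ be an interval nearest to $t_0$. Then $\Psi_{t_0}=T^\omega_{l,s}\circ T^\omega_{l-1}\circ\dots\circ T^\omega_1$ for some $l$ and some $s\in[0,1]$. By \eqref{freq}, composition with $\Sigma$ preserves tameness. This gives the bounds on $\rho'$, $a'$ and $G'$.

After cancellation, $T^\omega_{j-1}\circ\dots\circ T^\omega_1\circ\Psi_{t_0}^{-1}$ is also a composition of at most $N$ maps $T^\omega_{k,s}$. So \eqref{freq} shows that $\zeta(\xi_j^\omega)\circ\Sigma$ and $\zeta'(\xi_j^\omega)\circ\Sigma$ are tame \emph{for this word $\omega$}. No other word is needed. Indeed, for $c$ small, the time range of $X'$ meets $\supp\phi_{\omega'}$ only if $\omega'=\omega$. On this range, by \eqref{lex},
\[
g=r\Big(\int_{-1}^t\phi-\Pi_N^\omega\int_{-1}^t\phi_\omega-\sum_{l:\ \omega_l=1/2}(\Pi^\omega_{l-1}-\Pi^\omega_l)\Big).
\]
Together with \eqref{slow}, this shows that $(M\eps)^{-1}\cM_X^{-1}(\partial_{\eta_0}g)\circ\Sigma$ is tame. By \eqref{contract} and \eqref{newpull},
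\[
X'^\#W'=\big((E+\partial_{\eta_0}g)\circ\Sigma\big)\otimes\partial_t+\big((\phi_\omega\Pi_N^\omega r)\circ\Sigma\big)\otimes K^{-1}M^N\eta_N .
\]
Since $|M^N\eta_N|=1$ and $|\cM_{X'}^{-1}\cM_X|\le C$, the field $W'$ has size $M\eps$.

Finally, in $P_i$ the function $G-G'$ is supported in $P_i'$ and has integral zero. By \eqref{antidiv} it equals $\Div Z_i$, with $|X_i^\#Z_i|\le C\delta a_{X_i}^n$. Put $Z'=Z+\sum_iZ_i$. Then $G'=\Div(w-Z')$, and $|X'^\#Z'|\le CM^N\delta a_{X'}^n$ by \eqref{newpull}.\qed

\section{The Auxiliary Lemmas}\label{secaux}

\subsection{Proof of Lemma~\ref{source}}
Whenever $\supp\chi_i$ meets $\supp\chi_j$, the engulfing property lets us choose a function $\phi_{ij}=\phi_{ji}$ of integral one, supported in $X_i(\frac12Q)\cap X_j(\frac12Q)$, such that $|X_i(Q)|\phi_{ij}$ is tame.

Let $w^i$ be a mollification of $w$ on $X_i(Q)$ with radius $\inf_{X_i(Q)}u\tau$, and let $\tilde w=\sum_i\chi_iw^i$. Then $\Div\tilde w=\sum_i\big(\chi_i\Div w^i+(w^i-w)\nabla\chi_i\big)$. By \eqref{oscw} and \eqref{boxbounds}, in every box
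\[
|X^\#(w-\tilde w)|\le C\delta'a_X^n,\qquad|\Div\tilde w|\le C\delta'c_Xa_X^n .
\]
Put $m_i=\int\chi_i\Div\tilde w$ and $G'=\sum_im_i\phi_{ii}$. Solve $\Div Z_i=\chi_i\Div\tilde w-m_i\phi_{ii}$ by \eqref{antidiv}, and let $Z'=w-\tilde w+\sum_iZ_i$. Then $G'=\Div(w-Z')$, and $G'$ and $Z'$ obey the bounds of Definition~\ref{sub} with parameter $\delta'$.

It remains to write $g=G'-G=\Div(Z-Z')$ as the divergence of a \emph{smooth} field of size $\eps$. Let
\[
m_{ij}=\int(Z-Z')(\chi_i\nabla\chi_j-\chi_j\nabla\chi_i)\,dx .
\]
Then $m_{ij}=-m_{ji}$ and $\sum_jm_{ij}=\int\chi_ig$. Computing in box coordinates gives $|m_{ij}|\le C\eps c_{X_i}a_{X_i}^n|X_i(Q)|$. Hence the functions $g_i=\chi_ig-\sum_jm_{ij}\phi_{ij}$ have integral zero and add up to $g$, and $(\eps c_{X_i}a^n_{X_i})^{-1}g_i$ is tame. By \eqref{antidiv}, $g_i=\Div Y_i$ with $(\eps a_{X_i}^n)^{-1}X_i^\#Y_i$ tame. Since $|\cM_X^{-1}|\le Ca_X^{-n}$, the field $W'=W+\sum_iY_i$ has size $\eps$.\qed

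\subsection{Proof of Lemma~\ref{reset}}
i) Only the atlas changes. Let $X=X_z$. The Gram--Schmidt process gives $s_0>0$, a row vector $\ell$ and a matrix $P$ such that
\[
A_X(0)\Lambda\ \text{ is orthogonal},\qquad\text{where }\Lambda=\begin{pmatrix}s_0&\ell\\0&P\end{pmatrix}\text{ and }|\Lambda^{\pm1}|\le C .
\]
Put $\tau_{X'}=\sigma\tau(z)$, $S(t,y)=(\tau_{X'}/\tau_X)(s_0t+u\,\ell y,\,Py)$ and $X'=X\circ S$. Then $A_{X'}=(A_X\circ S)\Lambda$. Also $X'^\#Y$ is a bounded constant matrix times $(X^\#Y)\circ S$, and $c_{X'}\sim c_X/\sigma$.

Composition with $S$ multiplies derivatives of order $j$ by at most $(C\sigma)^j$. For $\sigma\le c$, the derivatives of order $j\ge1$ of $A_{X'}^{\pm1}$ and of the four maps in Definition~\ref{sub} are thus at most $(j!)^2$. At the origin, $A_{X'}$ is orthogonal and the first two maps vanish. The other two are at most $1$ there, and the bound on $Z$ holds with constant $1$, once $\eps$ and $\delta$ are multiplied by $C$. Finally $X'(Q)$ has diameter at most $C_d\,\sigma\tau(z)$, so $\frac12\le\tau/\tau(z)\le2$ on it. This proves i).

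ii) By a partition of unity and mollification with tame kernels, choose $\tilde Z$ such that $|X^\#(Z-\tilde Z)|\le c\min\{\delta,\delta'\}a_X^n$ in all boxes, and such that $\tilde Z$ satisfies a Gevrey bound on each compact subset of $\Omega$. Put $W'=W+\tilde Z$ and $Z'=Z-\tilde Z$. Then $|\cM_X^{-1}X^\#W'|\le C\eps$. The derivatives of $W'$, and the new function $G'$, satisfy only local bounds. But $c_{X'}\to\infty$ as $\sigma\to0$. So the argument for i) gives all the required bounds at $z$ if $\sigma\le\sigma(z)$, where $\sigma(z)\le1$ is bounded below on compact sets. We apply it with $\tau_{X'}=\tau'(z)$, where
\[
\tau'(z)=\inf_{x\in\Omega}\Big(\sigma(x)\tau(x)+\frac{|x-z|}{2C_d}\Big).
\]
This is a gauge, and $\frac12\le\tau'/\tau'(z)\le2$ on $X'(Q)$.\qed

\subsection{Proof of Lemma~\ref{start}}
A Whitney partition of unity made of tame bumps gives a function $\tilde h\sim h$ such that $\tilde h(z+h(z)\,\cdot)/h(z)$ is tame on the ball of radius $\frac12$, for every $z\in\Omega$. For $b\in[0,1]$ the loop
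\[
\Gamma(b,s)=b+(1-b)(\cos2s+\im\sin s)
\]
has mean $b$. It never vanishes, because it equals $1$ whenever it is real. Let $b:\R\to[0,1]$ be tame, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-\frac34,\frac34)$. Put $b_j=b(j+\log_3\tilde h)$ for $j\in\Z$. At each point some $b_j$ vanishes, and $b_j\neq1$ for at most two consecutive $j$. For $\mu\ge1$ expand
\[
\mathcal V(x)=\prod_{j\in\Z}\Gamma\big(b_j(x),\mu3^jx_3\big)=\sum_lc_l(x)e^{\im\mu\omega_lx_3},\qquad\omega_l=\sum_jl_j3^j,
\]
where $l$ runs over the finitely supported integer sequences with $|l_j|\le2$. We have $|\mathcal V|\sim1$ and $c_0=\prod_jb_j=0$. Near each point at most $C$ terms are present, and $|\omega_l|\sim1/h$ wherever $c_l\neq0$. Define
\begin{gather*}
\mathcal P=\mathcal P_1+\im\mathcal P_2=\tilde h^{\alpha_0}\sum_l\frac{c_l}{\im\mu\omega_l}e^{\im\mu\omega_lx_3},\\
v_0=\curl\mathcal P:=(\partial_3\mathcal P_1,\ \partial_3\mathcal P_2,\ -\partial_1\mathcal P_1-\partial_2\mathcal P_2,\ 0,\dots,0),
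\end{gather*}
the sum being over those $l$ for which $c_l\not\equiv0$. Identifying $\mathbb C$ with the first coordinate plane, we have $v_0=\tilde h^{\alpha_0}(\mathcal V+O(1/\mu))$. So $|v_0|\sim h^{\alpha_0}$ for large $\mu$. Since $|\mathcal P|\le Ch$ and $|D\mathcal P|\le C$, the extension of $\mathcal P$ by zero is Lipschitz. Hence the extension of $v_0$ by zero is divergence-free. Put
\[
\rho_0=k_0,\quad a_0=\bar a\tilde h^{\gamma_0},\quad W_0=\curl\big(B_{a_0}(k_0)\mathcal P\big)-B_{a_0}(k_0)\otimes v_0,\quad Z_0=w,
\]
with the curl taken for each component of $B_{a_0}(k_0)$. Then $G=0=\Div(w-Z_0)$.

Fix $z$ and use the variable $\hat x=2\mu(x-z)/h(z)$ in the unit ball. The field $W_0$ is bilinear in $\nabla(B_{a_0}(k_0))$ and $\mathcal P$. By Lemma~\ref{frames}, the maps
\[
\hat v=v_0/|v_0(z)|,\qquad\log(a_0/a_0(z)),\qquad\mu|v_0(z)|^{-1}\cM(k_0,a_0(z))^{-1}W_0
\]
are therefore tame in $\hat x$, uniformly in $\mu$. Rotate so that $\hat v(0)=(1,0,\dots,0)$. Parametrize the hyperplane $\{\hat x_1=0\}$ near $0$ by the inverse of
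\[
(\hat x_2,\dots,\hat x_d)\mapsto\Big(\int_0^{\hat x_2}\hat v_1(0,s,\hat x_3,\dots,\hat x_d)\,ds,\ \hat x_3,\dots,\hat x_d\Big),
\]
and follow the flow of $\hat v$ for time $t$. On a cube of controlled size this defines a tame diffeomorphism $\hat X(t,y)$. Its Jacobian is $1$ at $t=0$, hence everywhere. In the original variables, the maps $(t,y)\mapsto\hat X(ct,cu_0y)$ form an atlas of scale $(h/(2\mu),u_0)$.

By \eqref{boxbounds} and the assumption on $w$, we have a subsolution with parameters $(h/(2\mu),u_0,1/(\mu u_0),c\delta_0)$ and controlled constant. Here $c$ is the constant in the statement. Take $c$ small and $\mu$ large, and apply Lemma~\ref{reset}~i).\qed

\section{Optimality of the Exponents}\label{rigid}

\subsection{Proof of Theorems~\ref{several}~b) and~\ref{main}~b)}
We work on a ball compactly contained in $\Omega$. Suppose that $B',\dots,B^{(n)}$ are linearly independent near the range of $\rho$, and that $F=\Div(B(\rho)\otimes v)$ is a measure. Its first component is zero. Decreasing $\gamma$, we may assume $\alpha+(n+1)\gamma=1$.

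Let $\rho_\ell=\rho*\psi_\ell$ be a standard mollification, and let $a=\ell^\gamma$. Since $\Div v=\Div(\rho v)=0$, we have the commutator identity of \cite{DL,CET},
\[
v\cdot\nabla\rho_\ell(x)=\int\big(\rho(y)-\rho(x)\big)\big(v(x)-v(y)\big)\cdot\nabla\psi_\ell(x-y)\,dy .
\]
Hence
\begin{equation}\label{comm}
|\rho-\rho_\ell|\le Ca,\qquad|v\cdot\nabla\rho_\ell|\le C\ell^{\alpha+\gamma-1}=Ca^{-n}.
\end{equation}
In this section constants may depend on $v$ and $\rho$.

\medskip
\textbf{Step 1: A formula for all defects.} Let $\tilde B=(1,B)$, and let $b_0(k),\dots,b_n(k)$ be the basis of $\R^{n+1}$ dual to $\tilde B(k),\dots,\tilde B^{(n)}(k)$. For a smooth function $\eta$ put
\[
c_\eta=\sum_{j=0}^n\eta^{(j)}b_j,\qquad\mathcal L\eta=\eta^{(n+1)}-c_\eta\cdot\tilde B^{(n+1)} .
\]
Differentiating the identities $c_\eta\cdot\tilde B^{(j)}=\eta^{(j)}$ gives $c_\eta'=(\mathcal L\eta)b_n$. By the product rule,
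\[
\Div\big(c_\eta(\rho_\ell)\cdot\tilde B(\rho)\,v\big)=c_\eta(\rho_\ell)\cdot(0,F)+\mathcal L\eta(\rho_\ell)\,\Big[\big(b_n(\rho_\ell)\cdot\tilde B(\rho)\big)\,v\cdot\nabla\rho_\ell\Big].
\]
By Taylor's formula, $b_n(k)\cdot\tilde B(k')=O(|k-k'|^n)$. So the square bracket is bounded, by \eqref{comm}. It does not depend on $\eta$, and along a sequence $\ell\to0$ it converges weakly* to some $D\in L^\infty$. Define measures $D_j=b_j(\rho)\cdot(0,F)$, so that $(0,F)=\sum_j\tilde B^{(j)}(\rho)D_j$. The first two components of this identity give $D_0=D_1=0$. In the limit we obtain, for every $\eta$,
\begin{equation}\label{alldefects}
\Div(\eta(\rho)v)=\sum_{j=2}^n\eta^{(j)}(\rho)D_j+\mathcal L\eta(\rho)D .
\end{equation}

\textbf{Step 2: $D=0$.} Fix $\mu>0$ and put $E_\ell=e^{\mu(\rho-\rho_\ell)/a}$. By \eqref{comm}, $e^{-C\mu}\le E_\ell\le e^{C\mu}$. Apply \eqref{alldefects} to $\eta(k)=e^{\mu k/a}$ and multiply by the smooth function $a^{n+1}e^{-\mu\rho_\ell/a}$. This gives
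\[
a^{n+1}\Div(E_\ell v)=E_\ell\big(\mu^{n+1}D-\mu a^n\,v\cdot\nabla\rho_\ell\big)+O(a),
\]
where the last term is a measure whose mass is locally $O(a)$ for fixed $\mu$. The left side tends to zero in distributions. Along a subsequence, $E_\ell$ converges weakly* to a function $E\ge e^{-C\mu}$. By \eqref{comm} we get $\mu^{n+1}|D|E\le C\mu E$, with $C$ independent of $\mu$. Letting $\mu\to\infty$ yields $D=0$.

\medskip
\textbf{Step 3: Exponentials.} We claim that there is no ball on which, for a fixed sign, some $c>0$ and all large $\mu$,
\begin{equation}\label{impossible}
\pm\Div(e^{\mu\rho}v)\ge c\mu^2e^{\mu\rho}.
\end{equation}
Let $0\le\psi\le1$ be a cutoff in such a ball, equal to $1$ on a smaller ball. Test \eqref{impossible} with $\psi^p$, where $p=\lceil\mu^{3/2}\rceil$. Since $\psi^{p-1}\le2\psi^p+2^{1-p}$, we find
\[
c\mu^2\int e^{\mu\rho}\psi^p\le Cp\Big(\int e^{\mu\rho}\psi^p+2^{-p}e^{C\mu}\Big).
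\]
The integral is at least $ce^{-C\mu}$. So $\mu^2\le Cp$ for all large $\mu$, which is false.

\medskip
\textbf{Step 4: Conclusion.} In Theorem~\ref{several}~b) the $D_j$ are continuous functions. If $F\not\equiv0$, let $j\ge2$ be the largest index with $D_j\not\equiv0$. On a small ball where $D_j$ is bounded away from zero, \eqref{alldefects} gives \eqref{impossible}. Hence $F=0$.

In Theorem~\ref{main}~b), suppose that $f=\Div(\beta(\rho)v)$ satisfies $\pm f\ge c>0$ on a ball. Then $f$ is a measure there. The function $\beta''(\rho)$ does not vanish identically on the ball, since otherwise $\beta$ would be affine on the range of $\rho$ and $f$ would be zero. On a smaller ball $\beta''(\rho)$ is bounded away from zero. There Steps 1 and 2 apply with $n=2$ and $D_2=f/\beta''(\rho)$, and again \eqref{impossible} follows.\qed

\subsection{Proof of Theorem~\ref{main}~c)}
Let $0<s<\alpha+2\gamma$. Choose $x_j\in\Omega$ such that $r_j=h(x_j)/2$ satisfies $r_1<\frac12$ and $r_{j+1}\le r_j/4$. The balls $B_{r_j}(x_j)$ are then disjoint. Take a nonzero $\psi\in C_c^\infty(B_1)$, and put
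\[
\psi_j(x)=\psi\Big(\frac{x-x_j}{r_j}\Big),\qquad w=\sum_jr_j^{1+s}\nabla\psi_j\in C^s_0(\Omega).
\]
For $f=\Div w$ we have $|\langle f,\psi_j\rangle|=c\,r_j^{d-1+s}$. If $f$ were the defect of a pair as in a), then
\[
f=\Div\Big(\big[\beta(\rho)-\beta(\rho(x_j))-\beta'(\rho(x_j))(\rho-\rho(x_j))\big]v\Big).
\]
On $B_{r_j}(x_j)$ the bracket is $O(r_j^{2\gamma})$ and $|v|\le Cr_j^\alpha$. Thus $|\langle f,\psi_j\rangle|\le Cr_j^{d-1+\alpha+2\gamma}$, which is a contradiction for large $j$.\qed

\section{Bounded Solutions}\label{bounded}

We finish with two observations on the class of solutions used in \cite{CGSW}. The first removes all convexity and regularity assumptions on $\beta$. Its proof follows the Baire category method of \cite{DS}.

\begin{proposition}
Let $\beta:I\to\R$ be any non-affine function, and let $f=\Div w$ with $w$ bounded and continuous in $\Omega$. Then \eqref{continuity}--\eqref{defect} has a solution with $v\in L^\infty$ and with $\rho$ taking at most three values.
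\end{proposition}
\begin{proof}
Choose $k_1,k_2,k_3\in I$ and $c_1,c_2,c_3\in\R$ with $\sum_ic_i(1,k_i,\beta(k_i))=(0,0,1)$. Let $\mathcal X_0$ be the set of triples $z=(z_1,z_2,z_3)$ such that each $z_i-w$ is a divergence-free field in $C_c^\infty(\Omega)$ and $\sum_i|z_i|<3\sup|w|+1$. Its weak* closure $\mathcal X$ in $L^\infty$ is compact and metrizable. The identity map $\mathcal X\to L^2_{loc}$ is a pointwise limit of continuous maps, so it has a point of continuity $z$.

Let $z^k\in\mathcal X_0$ converge to $z$. Fix $i\ne j$ and a ball $U\Subset\Omega$, and put $g_k=\min\{|z_i^k|,|z_j^k|\}$. On finitely many small disjoint balls which nearly exhaust $U\cap\{g_k>0\}$, add to $(z^k_i,z^k_j)$ a divergence-free localization of the plane wave
\[
\frac{g_k}2\Big(\frac{z_i^k}{|z_i^k|},\,-\frac{z_j^k}{|z_j^k|}\Big)\sin(\lambda x\cdot\xi).
\]
The coefficients are frozen at the centre of the ball, and $\xi\neq0$ is orthogonal to both vectors, which is possible as $d\ge3$. For frozen $z^k$, this wave times a cutoff leaves $|z_i^k|+|z_j^k|$ unchanged. For small balls and large $\lambda$ we therefore obtain $\tilde z^k\in\mathcal X_0$ with $\tilde z^k\to z$ weakly* and $\int_U|\tilde z^k-z^k|^2\ge c\int_Ug_k^2$. Both sequences converge strongly to $z$, so $\min\{|z_i|,|z_j|\}=0$ almost everywhere.

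Put $v=\sum_ic_iz_i=\sum_ic_i(z_i-w)$. Let $\rho=k_i$ where $z_i\ne0$, and $\rho=k_1$ elsewhere. This pair is a solution.
\end{proof}

The obvious necessary condition for a bounded solution is that $f=\Div w$ with $w\in L^\infty$. It is not sufficient.

\begin{proposition}
Let $\beta$ be continuous. Let $A\subset\R$ be a measurable set such that $A$ and its complement both have positive measure in every interval. For $f=\partial_{x_1}\mathbf 1_A(x_1)$, problem \eqref{continuity}--\eqref{defect} has no solution with $v$ bounded and $\rho$ valued in a compact set $I'\subset I$.
\end{proposition}
\begin{proof}
Suppose there is one. On a cube $J\times U\subset\Omega$ consider
\[
Y(t)=\big(v_1,\ \rho v_1,\ \beta(\rho)v_1-\mathbf 1_A(t)\big)(t,\cdot)\in L^2(U;\R^3).
\]
By the equations, $Y$ has a weakly continuous representative. Its norm is lower semicontinuous, and so has a point of continuity $t_0\in J$. At $t_0$ the map $Y$ is strongly continuous. Let
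\[
\mathcal K=\{\lambda(1,k,\beta(k)):\ |\lambda|\le\|v\|_\infty,\ k\in I'\},
\]
which is compact. Approaching $t_0$ through typical points of $\R\setminus A$ and of $A$, we find that both $Y(t_0)$ and $Y(t_0)+(0,0,1)$ lie in $\mathcal K$ almost everywhere. This is impossible, because a point of $\mathcal K$ is determined by its first two coordinates.
\end{proof}

\end{document}
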